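# Shifted Bethe subalgebras: a short proof by conjugation into the Levi subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be an antidominant cocharacter with centralizer $L$. Krylov and Rybnikov proved that, for regular $C\in L$, the associated graded of the classical shifted Bethe subalgebra $\overline B_\mu(C)$ is the Bethe subalgebra of $L$. Their proof rests on algebraic independence of the generators, which they obtain by extending a theorem of Steinberg to Levi subgroups. We give a one-page proof that uses neither ingredient and works for every $C\in L$. We then recover the Poincaré series and the corresponding theorem for shifted Yangians of $\mathfrak{gl}_n$.

## 1. Introduction

### Notation

Let $G$ be a simply connected simple complex group of rank $n$, or $GL_n$. Fix a maximal torus $H$ in a Borel subgroup $B^+$, and let $U^-$ be the opposite maximal unipotent subgroup. Let $\mu$ be an antidominant cocharacter, let $L=Z_G(\mu)$, and fix $C\in L$. An element of $G$ or $L$ is *regular* in that group if its centralizer there has dimension $n$.

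For an algebraic group $\Gamma$, let $\Gamma_1$ be the kernel of $\Gamma[[z^{-1}]]\to\Gamma$. The logarithm identifies $\Gamma_1$ with $z^{-1}(\operatorname{Lie}\Gamma)[[z^{-1}]]$. Put
$$\mathcal W=G_1z^\mu G_1=B_1^+z^\mu U_1^-\cong B_1^+\times U_1^- .$$
The two descriptions agree because $G_1=B_1^+U_1^-$, $z^\mu B^+_1z^{-\mu}\subset B^+_1$ and $z^{-\mu}U_1^-z^\mu\subset U_1^-$.

The action $t\cdot g(z)=g(tz)t^{-\mu}$ grades $\mathcal O(\mathcal W)$: a function $f$ is homogeneous of degree $d$ if $f(t^{-1}\cdot g)=t^df(g)$. For general $f$, let $\deg f$ be the degree of its top component, with $\deg0=-\infty$. For a subalgebra $A$, let $\operatorname{gr}A$ be the span of the top components of its elements. Grade $\mathcal O(L_1)$ by $l(z)\mapsto l(tz)$. The embedding
$$\iota:L_1\to\mathcal W,\qquad l\mapsto lz^\mu,$$
is equivariant, so $\iota^*$ is a graded homomorphism.

Let $V_1,\dots,V_n$ be the fundamental representations of $G$; for $GL_n$ take $V_i=\Lambda^i\mathbb C^n$. Let $\chi_i$ be the character of $V_i$, let $\lambda_i$ be its lowest weight, and put $m_i=\langle\lambda_i,\mu\rangle$. Since $\mu$ is antidominant, there is a decomposition of $L$-modules
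$$V_i=\bigoplus_{k\ge0}V_{i,k},\qquad t^\mu \text{ acting on } V_{i,k}\text{ by }t^{m_i-k}.$$
Here $V_{i,0}$ is the irreducible $L$-module of lowest weight $\lambda_i$. Write $\psi_{i,k}$ for the character of $V_{i,k}$, and put $\psi_i=\psi_{i,0}$.

Define functions $s_i^{(r)}$ on $\mathcal W$ and, for $\psi\in\mathcal O(L)$, functions $\psi^{(r)}$ on $L_1$ by
$$z^{-m_i}\chi_i(Cg)=\sum_{r\in\mathbb Z}s_i^{(r)}(g)z^{-r},\qquad \psi(Cl)=\sum_{r\ge0}\psi^{(r)}(l)z^{-r}.$$
Thus $\psi^{(r)}$ is homogeneous of degree $r$. The classical Bethe subalgebras are
$$\overline B_\mu(C)=\mathbb C[s_i^{(r)}]\subset\mathcal O(\mathcal W),\qquad \overline B_L(C)=\mathbb C[\psi_i^{(r)}]\subset\mathcal O(L_1).$$
Our $s_i^{(r)}$ is the element $\sigma_{\mu,i}(C)^{(r-m_i)}$ of [KR].

### Results

**Theorem 1.** *For every $C\in L$, the map $\iota^*$ restricts to a degree-preserving isomorphism $\overline B_\mu(C)\to\overline B_L(C)$, and also to an isomorphism*
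$$\operatorname{gr}\overline B_\mu(C)\xrightarrow{\ \sim\ }\overline B_L(C).$$
*The $s_i^{(r)}$ with $r\le0$ are constants. If $r\ge1$ and $\psi_i^{(r)}\neq0$, then $s_i^{(r)}$ has degree $r$ and its top component maps to $\psi_i^{(r)}$.*

**Corollary 2.** *If $C$ is regular in $L$, the $\psi_i^{(r)}$ with $r\ge1$ are algebraically independent. Hence $\overline B_\mu(C)$ is a polynomial algebra in the $s_i^{(r)}$, $r\ge1$, with Poincaré series $\prod_{r\ge1}(1-q^r)^{-n}$.*

The version for shifted Yangians is Corollary 3 in Section 4.

### Previous work and what is new

For $\mu=0$, polynomiality was proved by Nazarov and Olshanski [NO] for $\mathfrak{gl}_n$ and regular semisimple $C$. Ilin and Rybnikov [IR] proved it for simple $G$ and regular $C$. For antidominant $\mu$ and regular $C\in L$, Krylov and Rybnikov proved the isomorphism $\operatorname{gr}\overline B_\mu(C)\cong\overline B_L(C)$ and Corollaries 2 and 3 [KR, Theorems A and C]. I know of no other proof.

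They compute the leading terms of the generators. They must then rule out cancellation among these leading terms, and they do so by proving algebraic independence. This takes three inputs:

1. Steinberg's differential criterion for regularity [St].
2. Its extension to Levi subgroups [KR, Appendix B], via smoothness of the adjoint quotient, an isogeny and descent.
3. An adaptation of the proof of [IR, Proposition 4.6].

**Our proof of Theorem 1 uses none of these.** We observe that $Cg$ is conjugate to $Clz^\mu$ for some $l\in L_1$. Restriction to $L_1$ therefore loses no information, whatever relations the generators satisfy. The only tools are the Campbell–Hausdorff formula, inversion of a formal power series, and highest weight theory. The conclusion is also stronger: $C$ need not be regular, and the isomorphism exists before passing to the associated graded. The conjugation is a version of classical formal block diagonalization (see [Wa]). What is new is its use here, with control of degrees.

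Steinberg's criterion enters only in the corollaries, and only for $G$ itself. The chain rule replaces [KR, Appendix B]. A short proof of the criterion is included as an appendix. The passage to Yangians compares symbols, as in [KR]. Theorem B of [KR], the construction of a universal RTT algebra, is a separate statement that we neither use nor reprove.

## 2. Proof of Theorem 1

### Step 1. Restriction preserves degrees on $\overline B_\mu(C)$

Put $R=\mathcal O(\mathcal W)$ and
$$I=\Big\{\sum_{r\ge1}f_rz^{-r}\ :\ f_r\in R,\ \deg f_r\le r\Big\}.$$
This set is closed under sums, products, multiplication by $\mathbb C[[z^{-1}]]$, and $z^{-1}$-adic limits. So any formal power series over $\mathbb C[[z^{-1}]]$ without constant term can be evaluated on elements of $I$, and the value lies in $I$.

Let $g=bz^\mu v$ be the tautological $R$-point of $\mathcal W$. The $\mathbb C^\times$-action sends $(b,v)$ to $(b(tz),\,t^\mu v(tz)t^{-\mu})$. Hence the coefficient of $z^{-r}$ in $\log b$ has degree $r$. For a negative root $\alpha$, the coefficient of $z^{-r}$ in the $\alpha$-component of $\log v$ has degree $r-\langle\alpha,\mu\rangle\le r$. Thus $\log b,\log v\in\mathfrak g\otimes I$.

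Put $a=Cz^\mu$. Then $Cg=(CbC^{-1})\,a\,v$ is conjugate to $a\,v\,(CbC^{-1})$. By the Campbell–Hausdorff formula, this element equals $ae^\xi$ with $\xi\in\mathfrak g\otimes I$.

Write $\mathfrak g=\mathfrak l\oplus\mathfrak m$, where $\mathfrak m=\bigoplus_{j\ne0}\mathfrak g_j$ and $\operatorname{Ad}t^\mu$ acts on $\mathfrak g_j$ by $t^j$. The operator $S=\operatorname{Ad}(a^{-1})$ acts on $\mathfrak g_j$ as $z^{-j}\operatorname{Ad}(C^{-1})$. Therefore $1-S$ is invertible on $\mathfrak m((z^{-1}))$, and its inverse has entries in $\mathbb C[[z^{-1}]]$:
$$(1-S)^{-1}=\sum_{k\ge0}S^k\quad(j>0),\qquad (1-S)^{-1}=-\sum_{k\ge1}S^{-k}\quad(j<0).\tag{1}$$

For variables $Y\in\mathfrak l$ and $Z\in\mathfrak m$, put $X=(S-1)^{-1}Z$ and
$$\Phi(Y+Z)=\log\big(e^{X+Z}e^Ye^{-X}\big)=Y+Z+(\text{terms of order}\ge2).$$
This is a formal power series map $\mathfrak g\to\mathfrak g$ over $\mathbb C[[z^{-1}]]$ whose linear term is the identity. It therefore has a compositional inverse of the same kind. Evaluating the inverse at $\xi$ gives $\xi=\Phi(Y+Z)$ with $Y\in\mathfrak l\otimes I$ and $Z\in\mathfrak m\otimes I$. Since $X+Z=SX$ and $z^\mu$ centralizes $L$,
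$$ae^\xi=ae^{SX}e^Ye^{-X}=e^X\,(Ce^Yz^\mu)\,e^{-X}.$$
Taking traces gives
$$\chi_i(Cg)=\chi_i(Ce^Yz^\mu).\tag{2}$$

The $R$-point $e^Y$ of $L_1$ is a morphism $p:\mathcal W\to L_1$. Since $Y\in\mathfrak l\otimes I$, the homomorphism $p^*$ does not raise degrees. By (2), the identity $f=p^*\iota^*f$ holds for the generators of $\overline B_\mu(C)$, and so for all its elements. Hence
$$\deg f\le\deg\iota^*f\le\deg f\qquad\text{for all } f\in\overline B_\mu(C).\tag{3}$$
In particular, $\iota^*$ is injective on $\overline B_\mu(C)$.

### Step 2. The image is $\overline B_L(C)$

We use a standard fact.

$(*)$ *Every character of $L$ is a polynomial in the $\psi_i$ and in the inverses of those $\psi_i$ that are one-dimensional.*

To see this, note that the $\lambda_i$ form a basis of the weight lattice, and each simple coroot pairs to $-1$ with one of them and to $0$ with the others. So every $L$-antidominant weight has the form $\nu=\sum n_i\lambda_i$, where $n_i<0$ only if $\dim V_{i,0}=1$. The product $\prod\psi_i^{n_i}$ is the irreducible character of lowest weight $\nu$, plus irreducible characters whose lowest weights exceed $\nu$ in the dominance order of $L$. Only finitely many $L$-antidominant weights exceed $\nu$, so $(*)$ follows by induction.

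If $\psi_i$ is one-dimensional, the series $\psi_i(Cl)$ has nonzero constant term $\psi_i(C)$. Its inverse therefore has coefficients in $\overline B_L(C)$. By $(*)$, we get $\psi^{(r)}\in\overline B_L(C)$ for every character $\psi$ of $L$.

Now $z^{-m_i}\chi_i(Clz^\mu)=\sum_{k\ge0}z^{-k}\psi_{i,k}(Cl)$. So $\iota^*s_i^{(r)}$ is constant for $r\le0$, and for $r\ge1$,
$$\iota^*s_i^{(r)}=\psi_i^{(r)}+\sum_{k=1}^r\psi_{i,k}^{(r-k)}.\tag{4}$$
The last sum lies in $\overline B_L(C)$ and has degree less than $r$. It is therefore a polynomial in the $\psi_j^{(r')}$ with $r'<r$. By induction on $r$, the elements (4) generate exactly $\overline B_L(C)$.

Thus $\iota^*:\overline B_\mu(C)\to\overline B_L(C)$ is a degree-preserving isomorphism. Since $\iota^*$ is graded, (3) shows that it sends the top component of $f\in\overline B_\mu(C)$ to the top component of $\iota^*f$. It therefore maps $\operatorname{gr}\overline B_\mu(C)$ isomorphically onto the graded algebra $\overline B_L(C)$. The assertions about $s_i^{(r)}$ follow from injectivity, (3) and (4). $\qquad\blacksquare$

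## 3. Proof of Corollary 2

We use the following half of [St, Theorem 8.1]. The appendix proves it, including the case of $GL_n$.

**Steinberg's criterion.** *If $c\in G$ is regular, the $n$ linear forms $\delta_i(X)=\operatorname{tr}_{V_i}(cX)$ on $\mathfrak g$ are linearly independent.*

Let $C$ be regular in $L$. By (1), $\det\big(1-\operatorname{Ad}(Ct^\mu)^{-1}\big)\big|_{\mathfrak m}$ is a nonzero Laurent polynomial in $t$. Choose $t\in\mathbb C^\times$ at which it does not vanish, and put $c=Ct^\mu$. The fixed space of $\operatorname{Ad}c$ in $\mathfrak g$ is then the fixed space of $\operatorname{Ad}C$ in $\mathfrak l$. So $c$ is regular in $G$.

The forms $\delta_i$ vanish on $\mathfrak m$, because $c$ preserves each $V_{i,k}$ while $\mathfrak g_j$ shifts $k$. Their restrictions to $\mathfrak l$ are therefore still independent. Writing $d\psi(X)=\frac{d}{d\varepsilon}\psi(Ce^{\varepsilon X})\big|_{\varepsilon=0}$, we have
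$$\delta_i|_{\mathfrak l}=\sum_kt^{m_i-k}\,d\psi_{i,k}.$$
By $(*)$ and the chain rule, these $n$ independent forms lie in the span of $d\psi_1,\dots,d\psi_n$. So the $d\psi_i$ are independent.

For $l=\exp\sum_{r\ge1}Y_rz^{-r}$, Taylor's formula gives
$$\psi_i^{(r)}(l)=d\psi_i(Y_r)+(\text{a polynomial in }Y_1,\dots,Y_{r-1}).$$
Choosing $Y_1,Y_2,\dots$ in turn, we can give the $\psi_i^{(r)}$, $r\ge1$, arbitrary values. They are therefore algebraically independent. The rest of the corollary follows from Theorem 1. $\qquad\blacksquare$

## 4. Shifted Yangians

Let $G=GL_n$ and $\mu=(d_1\le\dots\le d_n)$, so that $m_k=d_{n-k+1}+\dots+d_n$. We use the RTT shifted Yangian $Y_\mu$ of [FPT], with the conventions of [KR]. It is generated by the coefficients of a matrix $T(u)$ over $Y_\mu((u^{-1}))$ satisfying
$$(u-v+P)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,(u-v+P),\qquad T(u)=E(u)D(u)F(u).$$
Here $P$ is the flip, $E$ is upper unitriangular, $D$ is diagonal and $F$ is lower unitriangular. The matrices $E$, $Du^{-\mu}$ and $F$ are all of the form $1+O(u^{-1})$.

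Let $A_k$ be the antisymmetrizing projector on $(\mathbb C^n)^{\otimes k}$. The Bethe subalgebra $B_\mu(C)\subset Y_\mu$ is generated by the elements $\tau_k^{(r)}$, $1\le k\le n$, defined by
$$\tau_k(u)=\operatorname{tr}A_kC^{\otimes k}T_1(u)\cdots T_k(u-k+1)=u^{m_k}\sum_r\tau_k^{(r)}u^{-r}.$$

As in [KR], we take two standard facts as the setting.

* The PBW filtration identifies $\operatorname{gr}Y_\mu$ with the graded algebra $\mathcal O(\mathcal W)$. The symbol of each coefficient of $E$, $D$ or $F$ is the corresponding coefficient in the Gauss decomposition of $g\in\mathcal W$. See [FKPRW, §5] and [FPT, Corollary 2.24 and Theorem 2.54]. This identification is needed to state the result.
* The $\tau_k^{(r)}$ commute with each other. This is [NO, Proposition 1.2], whose proof uses only the RTT relation.

**Corollary 3.** *Let $C$ be regular in $L$. Then $B_\mu(C)$ is a polynomial algebra in the $\tau_k^{(r)}$, $r\ge1$, and $\tau_k^{(r)}$ has degree $r$. The map $\iota^*$ restricts to an isomorphism $\operatorname{gr}B_\mu(C)\to\overline B_L(C)$ sending the symbol of $\tau_k^{(r)}$ to $\psi_k^{(r)}$. In particular, $B_\mu(C)$ has Poincaré series $\prod_{r\ge1}(1-q^r)^{-n}$, the same as the Cartan subalgebra of $Y_\mu$.*

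*Proof.* **(a) The $\tau_k^{(r)}$ with $r\le0$ are scalars.** We use the usual row reduction of quantum minors (compare [CFR]). Put $K=\mathbb C+u^{-1}Y_\mu[[u^{-1}]]$. Let $\theta$ be a column of $n$ Grassmann variables commuting with $Y_\mu$. For a row vector $w\in\mathbb C^n$, put $\xi_w(u)=wT(u)\theta$.

The RTT relation at $v=u-1$ gives $(1+P)T_1(u)T_2(u-1)(1-P)=0$. Equivalently,
$$\xi_w(u)\xi_{w'}(u-1)=-\xi_{w'}(u)\xi_w(u-1).$$
So $\Xi=\xi_{w_1}(u)\cdots\xi_{w_k}(u-k+1)$ is a linear function of $w_1\wedge\dots\wedge w_k$. Since $A_k$ commutes with $C^{\otimes k}$, the series $\tau_k(u)$ is a linear combination of $\theta$-coefficients of such products. It suffices to show that these coefficients lie in $u^{m_k}K$.

We may assume that the $w_j$ are the rows of a matrix $W=(\,*\mid1_k)$, since the resulting wedges span $\Lambda^k\mathbb C^n$. Then $WE=W+O(u^{-1})$, so we can eliminate upwards from the bottom right corner, with invertible pivots $1+O(u^{-1})$. This gives an upper unitriangular matrix $N$ over $K$ such that row $j$ of $NWE$ vanishes beyond column $n-k+j$. As the $d_i$ are nondecreasing, the element
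$$\eta_j=\xi_{w_j}+\sum_{h>j}N_{jh}\,\xi_{w_h}=(NWE\,DF\theta)_j$$
has $\theta$-coefficients in $u^{d_{n-k+j}}K$.

Replace $\xi_{w_j}$ by $\eta_j$ in $\Xi$, for $j=1,2,\dots,k$ in this order. By antisymmetry, $\Xi$ does not change. Each $u^dK$ is stable under shifts of $u$, so $\Xi$ has coefficients in $u^{m_k}K$, as required.

**(b) Symbols.** Let $\mathcal F\subset Y_\mu((u^{-1}))$ be the ring of series $\sum y_ru^{-r}$ with $\deg y_r\le r$. Taking the class of each $y_r$ in $\operatorname{gr}_rY_\mu$ and applying $\iota^*$ defines a ring homomorphism
$$\pi:\mathcal F\to\mathcal O(L_1)((u^{-1})).$$
It sends a series in $\mathbb C[[u^{-1}]]$ to its constant term. A shift of $u$ preserves $\mathcal F$ and does not change the value of $\pi$.

By the description of the filtration, each of the three factors of
$$M(u):=T(u)u^{-\mu}=E\cdot(Du^{-\mu})\cdot(u^\mu Fu^{-\mu})$$
has entries in $\mathcal F$, and $\pi(M)$ is the tautological point $l$ of $L_1$, written in the variable $u$. Put $\Delta=u^{-m_k}\,u^\mu\otimes\dots\otimes(u-k+1)^\mu$. Then
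$$u^{-m_k}\tau_k(u)=\operatorname{tr}\,\Delta A_k\,C^{\otimes k}M_1(u)\cdots M_k(u-k+1).$$
The image of $A_k$ involves only basis tensors with distinct indices. So $\Delta A_k$ has entries in $\mathbb C[[u^{-1}]]$, and its constant term is a projector onto $V_{k,0}$. Hence $\pi(u^{-m_k}\tau_k)=\psi_k(Cl)$. This says that $\deg\tau_k^{(r)}\le r$, and that the class of $\tau_k^{(r)}$ in degree $r$ restricts to $\psi_k^{(r)}$.

**(c) Conclusion.** By (a) and commutativity, every element of $B_\mu(C)$ is a polynomial $f(\tau)$ in the $\tau_k^{(r)}$, $r\ge1$. Give the corresponding variables weight $r$. Suppose $f\ne0$ has top component $f_d$, of weight $d$. By (b), $f(\tau)$ has degree at most $d$, and its class in degree $d$ restricts to $f_d(\psi)$. This is nonzero by Corollary 2. All the assertions follow. $\qquad\blacksquare$

## Appendix: proof of Steinberg's criterion

Let $G=GL_n$. The functions $\operatorname{tr}g^k$, $1\le k\le n$, are polynomials in the $\chi_i$, with differentials $X\mapsto k\operatorname{tr}(c^kX)$ at $c$. These differentials are independent, because $c$ is invertible and its minimal polynomial has degree $n$. By the chain rule, the $\delta_i$ are independent too.

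For simple $G$ we imitate Kostant's argument for Lie algebras [Ko], using the Jacobian formula of [St, §8]. Extend the Killing form to $\Lambda^\bullet\mathfrak g$, and let $N=\dim\mathfrak g-n$. Define $v_i(g)\in\mathfrak g$ by $(v_i(g),X)=\operatorname{tr}_{V_i}(gX)$, and put $\omega(g)=v_1(g)\wedge\dots\wedge v_n(g)$. We claim that there is a constant $\kappa\ne0$ with
$$(\omega(g)\wedge\xi,\ \omega(g)\wedge\eta)=\kappa\,\big(\Lambda^N(1-\operatorname{Ad}g)\,\xi,\ \eta\big)\qquad(g\in G,\ \ \xi,\eta\in\Lambda^N\mathfrak g).\tag{5}$$
If $c$ is regular, then $1-\operatorname{Ad}c$ has rank $N$. So (5) gives $\omega(c)\neq0$, which is the criterion.

Both sides of (5) are invariant under simultaneous conjugation, and the conjugates of $H$ are dense in $G$. We may therefore assume $g\in H$. Then $\omega(g)=J(g)\,h_1\wedge\dots\wedge h_n$, where the $h_j$ are an orthonormal basis of $\mathfrak h$ and $J(g)=\det\big(\operatorname{tr}_{V_i}(gh_j)\big)$.

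Both sides of (5) vanish if $\xi$ or $\eta$ lies in $\mathfrak h\wedge\Lambda^{N-1}\mathfrak g$. On the complementary line, spanned by the wedge of all root vectors, (5) reads
$$J^2=\kappa\prod_\alpha(1-e^\alpha),$$
with the product over all roots.

The function $J$ is anti-invariant under the Weyl group. Its highest term is a nonzero multiple of $e^\rho$, where $\rho$ is the sum of the fundamental weights. No other strictly dominant weight lies below $\rho$. So $J$ is a nonzero multiple of the Weyl denominator $\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$. Squaring proves (5). $\qquad\blacksquare$
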